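# A short proof of Borthwick's sharp resonance bound for perturbations of hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Borthwick's sharp upper bound on the number of resonances of a compactly supported perturbation of $\mathbb H^{n+1}$. We apply Jensen's formula to one Fredholm determinant on a sphere surrounding the perturbation. The volume term comes from Weyl's law on a compact manifold, and the growth of the determinant is controlled by an energy inequality for Legendre's equation. No scattering matrix, trace formula, a priori resonance bound or Airy asymptotics are used.

## 1. Introduction

Let $n\ge1$, let $r$ be the distance to the origin in $\mathbb H^{n+1}$, and let $K_0=\{r\le r_0\}$ with $r_0>0$. Let $(X,g)$ be a smooth Riemannian manifold, possibly with boundary, with a compact set $K$ such that $X\setminus K$ is isometric to $\mathbb H^{n+1}\setminus K_0$. Let $P=\Delta_g+V$, where $V$ is real, smooth and supported in $K$, with a self-adjoint boundary condition on $\partial X$.

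We write the usual spectral parameter as $s=\frac n2+\lambda$ and put
$$L(\lambda)=P-\tfrac{n^2}4+\lambda^2,\qquad R(\lambda)=L(\lambda)^{-1}.$$
The resolvent $R(\lambda):C_c^\infty\to L^2_{\rm loc}$ continues meromorphically from $\operatorname{Re}\lambda>0$ to $\mathbb C$; this is reproved in §3. Set
$$m(\zeta)=\operatorname{rank}\operatorname{Res}_\zeta R,\qquad N_P(t)=\sum_{|\zeta|\le t}m(\zeta).$$

For non-real $\alpha$ with $\operatorname{Re}\alpha>0$, using principal branches, put $\sigma=\sqrt{1+\alpha^2\sinh^2r}$ and
$$H(\alpha,r)=\operatorname{Re}\Big[2\alpha\log(\alpha\cosh r+\sigma)-\alpha\log(\alpha^2-1)\Big]+\log\left|\frac{\cosh r-\sigma}{\cosh r+\sigma}\right|.$$
With $H_+=\max(H,0)$ and $W_n=(4\pi)^{-(n+1)/2}/\Gamma(\frac{n+3}2)$, define
$$B^{(0)}=\begin{cases}2/(n+1)!,& n\text{ odd},\\ 0,&n\text{ even},\end{cases}\qquad B^{(1)}=2W_n(\operatorname{vol}K-\operatorname{vol}K_0),$$
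$$B^{(2)}(r)=\frac{n+1}{\pi\Gamma(n)}\int_{-\pi/2}^{\pi/2}\int_0^\infty\frac{H_+(xe^{i\theta},r)}{x^{n+2}}\,dx\,d\theta .$$

**Theorem** (Borthwick [2, Theorem 1.1]). *As $a\to\infty$,*
$$(n+1)\int_1^a\frac{N_P(t)}t\,dt\le\big(B^{(0)}+B^{(1)}+B^{(2)}(r_0)\big)a^{n+1}+o(a^{n+1}).$$

In [2] the integral starts at $0$. This only adds a constant, unless $\lambda=0$ is a resonance, in which case that integral diverges.

**The boundary condition.** For $r_1>r_0$, let $\Omega=K\cup\{r_0<r\le r_1\}$. Let $P_\Omega$ be the self-adjoint operator obtained by restricting $P$ to $\Omega$ with the Dirichlet condition at $r=r_1$. We use only that $P_\Omega$ is bounded below, has compact resolvent, and obeys Weyl's law:
$$\#\{\text{eigenvalues of }P_\Omega\text{ that are}\le t^2\}=W_n\operatorname{vol}(\Omega)\,t^{n+1}+o(t^{n+1}).\tag{W}$$
This is classical when $\partial X=\emptyset$ and for the usual elliptic boundary conditions, such as Dirichlet, Neumann and Robin. It is no restriction relative to [2], which requires semiboundedness and applies Ivrii's finer wave trace theorem to the truncated operator.

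### Previous work

The bound $N_P(t)=O(t^{n+1})$ comes from work of Guillopé–Zworski [13], Cuevas–Vodev [7] and Borthwick [1]. Borthwick [2] proved the theorem above. In a separate theorem, which we do not reprove, he showed that spherical obstacles attain the constant.

His proof follows Stefanov's Euclidean argument [15] and counts zeros of the relative scattering determinant in a half-disc. It uses:

- the a priori bound $O(t^{n+1})$, the comparison of resonances with scattering poles, and a Hadamard factorization;
- a Birman–Krein formula, a Poisson formula and wave trace asymptotics, to control the scattering phase;
- uniform Airy asymptotics of Legendre functions, and a Phragmén–Lindelöf argument.

Later sharp bounds for other ends [3, 5] and for potentials [4, 8, 9] also use scattering determinants and uniform asymptotics of special functions. For bounded potentials on $\mathbb H^{n+1}$, Borthwick–Crompton [4] estimate the scattering phase directly and obtain the remainder $O(a^n\log a)$, relying on the factorization and Legendre estimates of [2]. I know of no other proof of the general theorem.

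### What is new

The proof below uses none of the listed ingredients and no result of [2]. It has two new steps.

1. We use a determinant $F$ whose zeros and poles record both the resonances and the Dirichlet eigenvalues of two compact domains (Proposition 3). Jensen's formula applies on full discs, and $B^{(1)}$ comes directly from (W).
2. The exact exponent $H$ comes from one differential inequality that is unaffected by turning points (Lemma 1).

The proof also covers discontinuous metrics, such as the transparent obstacle left open in [2, §6]; see the final remark.

Several ingredients are adapted from elsewhere. The operator $T$ below is one step of Schwarz's alternating method. Determinants on a separating hypersurface appear in Carron [6] and Sjöstrand [14]. The elementary factors in §4 are those of Gohberg–Sigal theory [11, Appendix C], and the energy in Lemma 1 is of Sonin's type. Estimating one spherical harmonic at a time follows [2, 15].

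Apart from (W), we use only textbook analysis and the classical facts about the free resolvent listed next.

## 2. The free resolvent

We write $\Delta_0,L_0,R_0$ for the operators on $\mathbb H^{n+1}$. Fix an orthonormal basis of $L^2(S^n)$ consisting of spherical harmonics $Y$. Throughout, $l$ is the degree of $Y$, and
$$k=l+\tfrac{n-1}2,\qquad u_Y(r)=\langle u(r,\cdot),Y\rangle .$$
The number of basis elements of degree $l$ is $h_l\sim2k^{n-1}/\Gamma(n)$.

In degree $l$, the equation $L_0u=0$ has the radial solutions
$$p_l(\lambda,r)=\frac{\mathrm P^{-k}_{\lambda-1/2}(\cosh r)}{(\sinh r)^{(n-1)/2}},\qquad q_l(\lambda,r)=\Gamma(k+\tfrac12+\lambda)\frac{\mathbf Q^{k}_{\lambda-1/2}(\cosh r)}{(\sinh r)^{(n-1)/2}}.$$
We use the following facts [10, §§14.2, 14.3, 14.8, 14.9]. The Legendre functions $\mathrm P$ and $\mathbf Q$ are entire in $\lambda$. The solution $p_l$ is regular at $r=0$ and even in $\lambda$. For $\operatorname{Re}\lambda\ge0$, the solution $q_l$ is asymptotic to a nonzero multiple of $e^{-(n/2+\lambda)r}$ as $r\to\infty$. Finally, with primes denoting $\partial_r$,
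$$\sinh^n r\,(p_l'q_l-p_lq_l')=1,\tag{1}$$
$$q_l(-\lambda,r)-q_l(\lambda,r)=c_l(\lambda)p_l(\lambda,r),\qquad c_l(\lambda)=\sin(\pi\lambda)\,\Gamma(k+\tfrac12+\lambda)\,\Gamma(k+\tfrac12-\lambda).\tag{2}$$

The operator $R_0(\lambda):C_c^\infty\to C^\infty$ is meromorphic on $\mathbb C$, as its explicit kernel shows (see [12]). By (1),
$$(R_0f)_Y(r)=\int_0^\infty p_l(\lambda,\min(r,t))\,q_l(\lambda,\max(r,t))\,f_Y(t)\sinh^nt\,dt.\tag{3}$$

Let $m_0(\zeta)$ be the number of basis elements $Y$ for which $q_l$ has a pole at $\zeta$. The poles of $q_l$ are simple and lie among the points $-\frac n2-j$ with integer $j\ge l$. If $n$ is even, then $c_l$ is entire, so by (2) there are no poles. Summing the $h_l$ twice gives
$$\sum_{|\zeta|\le t}m_0(\zeta)\le B^{(0)}t^{n+1}+o(t^{n+1}).\tag{4}$$

### The function $H$

Using $\cosh^2r-\sigma^2=(1-\alpha^2)\sinh^2r$, one computes
$$\partial_r\log(\alpha\cosh r+\sigma)=\frac{\alpha\sinh r}\sigma,\qquad \partial_r\log\frac{\cosh r-\sigma}{\cosh r+\sigma}=\frac2{\sigma\sinh r}.$$
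These identities give
$$\partial_rH=\frac{2\operatorname{Re}\sigma}{\sinh r}>0,\qquad H(\alpha,r)=2\log\frac r2+\eta(\alpha)+o(1)\quad(r\to0),\tag{5}$$
where
$$\eta(\alpha)=\operatorname{Re}\big[(\alpha+1)\log(\alpha+1)-(\alpha-1)\log(\alpha-1)\big]=\int_0^1\log\Big|1-\frac{\alpha^2}{t^2}\Big|\,dt .$$
We have $\eta(\alpha)\le\int_0^\infty\log(1+|\alpha|^2/t^2)\,dt=\pi|\alpha|$ and $|\sigma|\le1+|\alpha|\sinh r$. Integrating (5) therefore gives
$$H(\alpha,r)\le(\pi+2r)|\alpha|+2\log\tanh(r/2).\tag{6}$$

**Lemma 1.** *There is an absolute constant $C$ such that, for $k>0$, $r>0$, and non-real $\lambda$ with $\operatorname{Re}\lambda>0$ and $|\lambda|\ge1$,*
$$|c_l(\lambda)|\,\big|\mathrm P^{-k}_{\lambda-1/2}(\cosh r)\big|^2\le C|\lambda|^2\coth(\pi|\operatorname{Im}\lambda|)\,e^{kH(\lambda/k,r)}.$$

*Proof.* Put $\alpha=\lambda/k$, $D=\sinh r\,\partial_r$, and
$$v=\Gamma(k+1)\,\mathrm P^{-k}_{\lambda-1/2}(\cosh r),\qquad w=k\sigma=\sqrt{k^2+\lambda^2\sinh^2r}.$$
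Legendre's equation reads $D^2v=(w^2-\frac14\sinh^2r)v$. As $r\to0$, we have $v\sim(r/2)^k$ and $Dv\sim k(r/2)^k$. Define
$$\mu=|w|^2+\tfrac14\sinh^2r,\qquad \mathcal E=|Dv|^2+\mu|v|^2 .$$
Since $w^2+|w|^2=2w\operatorname{Re}w$ and $2|w||v||Dv|\le\mathcal E$,
$$D\mathcal E=2\operatorname{Re}\big[(w^2+|w|^2)\,v\,\overline{Dv}\big]+(D\mu)|v|^2\le\big(2\operatorname{Re}w+(D\log\mu)_+\big)\mathcal E .$$
By (5), $2\operatorname{Re}w=kDH$, and $\mathcal Ee^{-kH}\to2k^2e^{-k\eta(\alpha)}$ as $r\to0$. Hence
$$\mathcal E(r)\le2k^2e^{k(H(\alpha,r)-\eta(\alpha))}\exp\int_0^r\big((\log\mu)'(t)\big)_+\,dt .$$

As a function of $y=\sinh^2r$, the weight $\mu=|k^2+\lambda^2y|+y/4$ is convex. It decreases to its minimum and then increases, so the last exponential equals $\mu(r)/\min_{[0,r]}\mu$. Also $4|\lambda|^2\mu\ge|k^2+\lambda^2y|+|\lambda|^2y\ge k^2$. Therefore
$$|v|^2\le\mathcal E/\mu\le8|\lambda|^2e^{k(H(\alpha,r)-\eta(\alpha))}.\tag{7}$$

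It remains to bound $c_l$. Stirling's formula gives $|\Gamma(\frac12+z)|\asymp|e^{z\log z-z}|$ uniformly on $\operatorname{Re}z\ge0$. For $z=\lambda-k$ this implies
$$|\sin(\pi\lambda)\,\Gamma(\tfrac12-z)|\le C\coth(\pi|\operatorname{Im}\lambda|)\,|e^{z-z\log z}|.$$
Indeed, if $\operatorname{Re}z\ge0$, use $\Gamma(\frac12-z)\Gamma(\frac12+z)=\pi/\cos\pi z$ and $|\sin\pi\lambda/\cos\pi z|\le\coth(\pi|\operatorname{Im}\lambda|)$. If $\operatorname{Re}z<0$, apply Stirling's formula at $-z$, and use $|\sin\pi\lambda|\le e^{\pi|\operatorname{Im}z|}$ and $\operatorname{Re}[z\log(-z)]=\operatorname{Re}[z\log z]+\pi|\operatorname{Im}z|$.

Applying Stirling's formula also at $\lambda+k$, and using $\Gamma(k+1)\ge(k/e)^k$, we obtain
$$\frac{|c_l(\lambda)|}{\Gamma(k+1)^2}\le C\coth(\pi|\operatorname{Im}\lambda|)\,e^{k\eta(\alpha)}.$$
Multiply this by (7). ∎

The case $k=0$ occurs only for $n=1$, $l=0$. Then $c_0=\pi\tan\pi\lambda$, and Laplace's integral $\mathrm P_\nu(\cosh r)=\frac1\pi\int_0^\pi(\cosh r+\sinh r\cos t)^\nu dt$ gives $|\mathrm P_\nu(\cosh r)|\le e^{|\nu|r}$. So Lemma 1 holds in this case with $3|\lambda|r$ in place of $kH$.

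## 3. The determinant

Fix $r_1>r_0$. Let $\Omega$ be as in §1, let $\Omega_0=\{r\le r_1\}\subset\mathbb H^{n+1}$, and let $\gamma$ denote restriction to the sphere $r=r_1$. Put $R_\Omega(\lambda)=(P_\Omega-\frac{n^2}4+\lambda^2)^{-1}$.

Choose a smooth function $\chi(r)$ that vanishes near $K$ and equals $1$ near $\{r\ge r_1\}$. We regard it as a function on both $X$ and $\mathbb H^{n+1}$. The commutator $M=[\Delta_0,\chi]$ is a first-order operator with compact support in the collar $r_0<r<r_1$. From now on, constants may depend on $r_1$ and $\chi$, but not on $\lambda$ or $l$.

Let $\mathcal H=H^2(S^n)$, with norm $\|\phi\|^2=\sum_Y(1+l)^4|\phi_Y|^2$. For $\phi\in\mathcal H$, the solution of $Lu=0$ in $\Omega$ with $\gamma u=\phi$ and the given condition on $\partial X$ is
$$u=\Pi(\lambda)\phi:=\chi\phi-R_\Omega(\lambda)L(\lambda)(\chi\phi).\tag{8}$$
The operator $\Pi$ is meromorphic and even in $\lambda$. In the collar we have $\Delta_0^ju=(\frac{n^2}4-\lambda^2)^ju$, so interior elliptic regularity gives
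$$\|Mu\|_{H^{2j}}\le C_j(1+|\lambda|)^{2j+2}\|u\|_{L^2(\Omega)},\qquad j=0,1,2,\dots\tag{9}$$

Define
$$T(\lambda)=\gamma R_0(\lambda)M\,\Pi(\lambda),\qquad F(\lambda)=\det(I-T(\lambda)).$$
By (9), $T$ is a meromorphic family of smoothing, hence trace class, operators on $\mathcal H$. Its principal parts have finite rank, because those of $\gamma R_0$ and $R_\Omega$ do. So $F$ is meromorphic on $\mathbb C$.

**A formula for $I-T$.** Let $u=\Pi\phi$. Since $Mu=L_0(\chi u)$ on $\Omega_0$, formula (3) and integration by parts give
$$(T\phi)_Y=\sinh^nr_1\;q_l\,(p_l'u_Y-p_lu_Y')\big|_{r=r_1}.$$
Subtracting this from $\phi_Y=u_Y(r_1)$ and using (1), we get
$$((I-T)\phi)_Y=\sinh^nr_1\;p_l\,(q_lu_Y'-q_l'u_Y)\big|_{r=r_1}.\tag{10}$$

**$F$ is not identically zero.** Let $\operatorname{Re}\lambda>0$ and $\lambda^2\notin\mathbb R$, and suppose $T\phi=\phi$. Put $u=\Pi\phi$ and $w=R_0Mu$. On $\Omega_0$, the function $w-\chi u$ is annihilated by $L_0$ and has zero boundary values, so it vanishes by self-adjointness. In particular $w=0$ near $K_0$, and $(1-\chi)u+w$ defines an element of the domain of $P$. Applying $L$ to it gives $-Mu+Mu=0$, so it vanishes too. Its trace is $\phi$, and hence $\phi=0$.

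Thus $F(\lambda)\ne0$. By the meromorphic Fredholm theorem [11, Appendix C], $(I-T)^{-1}$ is meromorphic on $\mathbb C$, with principal parts of finite rank.

**The resolvent.** For the same $\lambda$ and $f\in C_c^\infty$, let $u=R(\lambda)f$ and $\phi=\gamma u$. Uniqueness on $\Omega$ and on $\mathbb H^{n+1}$ gives
$$u|_\Omega=R_\Omega f+\Pi\phi,\qquad \chi u=R_0(Mu+\chi f).\tag{11}$$
Insert the first identity into the second and apply $\gamma$:
$$(I-T)\phi=\gamma R_0(MR_\Omega f+\chi f).\tag{12}$$
Equation (12) continues $\phi$ meromorphically to $\mathbb C$, and (11) then continues $u$. This proves the meromorphic continuation of $R$, and both equations persist on $\mathbb C$.

## 4. Zeros and poles

Fix $\zeta\in\mathbb C$. We write $\operatorname{ord}_\zeta$ for the order of vanishing, which is negative at a pole. For an orthogonal projection $E$ of finite rank on $\mathcal H$, put
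$$U_E(\lambda)=I-E+(\lambda-\zeta)E,\qquad\text{so that}\quad\det U_E=(\lambda-\zeta)^{\operatorname{rank}E}.$$

**Lemma 2.** *Let $A(\lambda)-I$ be a holomorphic family of trace class operators near $\zeta$, with $\det A\not\equiv0$. Consider the meromorphic germs $\phi(\lambda)$ for which $A\phi$ is holomorphic at $\zeta$. Their principal parts form a space of dimension at most $\operatorname{ord}_\zeta\det A$.*

*Proof.* We use induction on the order. If it is zero, then $A^{-1}$ is holomorphic and all the principal parts vanish.

Otherwise $A(\zeta)$ is a non-invertible Fredholm operator of index zero, so $EA(\zeta)=0$ for some $E$ of rank one. Then $A_1=U_E^{-1}A$ is holomorphic, and the order of its determinant is smaller by one. The germs with $E(A\phi)(\zeta)=0$ form a subspace of codimension at most one, and $A_1\phi$ is holomorphic for them. Apply the induction hypothesis to $A_1$. ∎

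Let $d(\zeta)$ be the multiplicity of $\frac{n^2}4-\zeta^2$ as an eigenvalue of $P_\Omega$. Let $d_0(\zeta)$ be its multiplicity as a Dirichlet eigenvalue of the ball $\Omega_0$.

**Proposition 3.** *For all but finitely many $\zeta\in\mathbb C$,*
$$m(\zeta)\le\operatorname{ord}_\zeta F+m_0(\zeta)+d(\zeta)-d_0(\zeta).$$

*Proof.* We discard $\zeta=0$ and the finitely many real $\zeta$ with $d(\zeta)+d_0(\zeta)>0$.

*Case 1: $\zeta\notin i\mathbb R$.* Here $d(\zeta)=d_0(\zeta)=0$, and $R_\Omega$ and $\Pi$ are holomorphic at $\zeta$. Let $E$ project onto the $m_0(\zeta)$ harmonics for which $q_l$ has a pole at $\zeta$. By (3), $U_E\gamma R_0$ is holomorphic at $\zeta$. Hence so is $A=U_E(I-T)$.

Let $u=R(\lambda)f$ and $\phi=\gamma u$. By (12), $A\phi$ is holomorphic. By Lemma 2, as $f$ varies, the principal parts of $\phi$ span a space of dimension at most $\operatorname{ord}_\zeta F+m_0(\zeta)$.

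It therefore suffices to show that $\operatorname{Res}_\zeta u=0$ whenever $\phi$ is holomorphic. In that case the residue vanishes on $\Omega$, by (11). On $X\setminus K$, iterating $L(\zeta)u=f+(\zeta^2-\lambda^2)u$ shows that $L(\zeta)^Nu$ is holomorphic at $\zeta$ for large $N$. So the residue is annihilated by $L(\zeta)^N$, an elliptic operator with analytic coefficients there. It is thus real analytic on the connected set $X\setminus K$. Since it vanishes on the collar, it is zero.

*Case 2: $\zeta\in i\mathbb R\setminus\{0\}$.* Here $m_0(\zeta)=0$. Let $Z$ be the $L^2$ kernel of $L(\zeta)$ on $X$. Let $\lambda\to\zeta$ with $\operatorname{Re}\lambda>0$ and $\lambda^2-\zeta^2\in i\mathbb R$. By the spectral theorem, $(\lambda^2-\zeta^2)R(\lambda)$ tends strongly to the projection onto $Z$. Hence $R$ has at most a simple pole, and $m(\zeta)=\dim Z$.

The radial solutions $q_l(\pm\zeta,r)$ behave like $e^{-(n/2\pm\zeta)r}$, so no nontrivial combination of them lies in $L^2(\sinh^nr\,dr)$ near infinity. The elements of $Z$ are therefore supported in $K$, and so they are eigenfunctions of $P_\Omega$.

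By (8), $\Pi$ has at most a simple pole at $\zeta$. The residue of $\Pi\phi$ is $-1/(2\zeta)$ times the projection of $L(\zeta)(\chi\phi)$ onto the corresponding eigenspace of $P_\Omega$. This is orthogonal to $Z$, because $\chi=0$ near $K$. Thus
$$\operatorname{rank}\operatorname{Res}_\zeta\Pi\le d(\zeta)-m(\zeta).$$

Exactly $d_0(\zeta)$ basis harmonics satisfy $p_l(\zeta,r_1)=0$. Let $E$ project onto them, and put $A=U_E^{-1}(I-T)$. By (10), each $(A\phi)_Y$ is a combination of $u_Y(r_1)$ and $u_Y'(r_1)$, where $u=\Pi\phi$, with coefficients holomorphic at $\zeta$. So $A$ has at most a simple pole, and $\operatorname{Res}_\zeta A$ vanishes on the kernel of $\operatorname{Res}_\zeta\Pi$.

Let $E'$ project onto the range of $\operatorname{Res}_\zeta A$. Then $\operatorname{rank}E'\le d(\zeta)-m(\zeta)$, and $U_{E'}A$ is holomorphic. Therefore
$$0\le\operatorname{ord}_\zeta\det(U_{E'}A)\le d(\zeta)-m(\zeta)-d_0(\zeta)+\operatorname{ord}_\zeta F.\qquad∎$$

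## 5. Growth

Let $\lambda=ae^{i\theta}$ with $a\ge1$ and $0<|\theta|<\pi/2$, and put $\delta=|\sin2\theta|$. Set $G_l(\lambda)=kH_+(\lambda/k,r_1)$ if $k>0$, and $G_l(\lambda)=3ar_1$ if $k=0$.

**Proposition 4.** *We have*
$$\log|F(\lambda)F(-\lambda)|\le\sum_lh_lG_l(\lambda)+Ca^{n+1/2}\delta^{-1/6}.$$

*Proof.* Since $|\operatorname{Im}\lambda^2|=a^2\delta$, the spectral theorem bounds the $L^2$ norms of $R_\Omega(\lambda)$ and $R_0(\lambda)$ by $a^{-2}\delta^{-1}$. We estimate the two factors of $T$ in each harmonic.

*The factor $M\Pi$.* Let $\|\phi\|=1$ and $f=M\Pi(\lambda)\phi=M\Pi(-\lambda)\phi$. By (8), $\|\Pi\phi\|_{L^2}\le C\delta^{-1}$. Then (9) gives $\|(a^2+\Delta_{S^n})^jf\|_{L^2}\le C_ja^{2j+2}\delta^{-1}$. Since $\Delta_{S^n}Y=l(l+n-1)Y$,
$$\|f_Y\|_{L^2}\le C_ja^2\delta^{-1}(1+l/a)^{-2j}.\tag{13}$$

*The factor $\gamma R_0$.* Both $R_0(\lambda)$ and $\Delta_0R_0(\lambda)$ have norm at most $C\delta^{-1}$. Elliptic regularity and the trace theorem, applied to $R_0(\lambda)(f_YY)$, give
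$$|(\gamma R_0(\lambda)f)_Y|\le C\delta^{-1}\|f_Y\|_{L^2}.\tag{14}$$
By (2) and (3),
$$(\gamma R_0(-\lambda)f)_Y=(\gamma R_0(\lambda)f)_Y+c_l(\lambda)\,p_l(\lambda,r_1)\int_{r_0}^{r_1}p_l(\lambda,t)f_Y(t)\sinh^nt\,dt .$$
The function $H$ increases with $r$, and $\coth(\pi|\operatorname{Im}\lambda|)\le2/\delta$. So Lemma 1 gives
$$|(\gamma R_0(-\lambda)f)_Y|\le Ca^2\delta^{-1}e^{G_l}\|f_Y\|_{L^2}.\tag{15}$$

*The determinant.* Write $T$ as a matrix in the orthonormal basis $(1+l)^{-2}Y$ of $\mathcal H$. The row indexed by $Y$ has $\ell^2$ norm $\sup_{\|\phi\|=1}(1+l)^2|(T\phi)_Y|$. Use (13)–(15) with $j=6n+7$, together with $1+l\le a(1+l/a)$. This norm is then at most $x_l$ for $T(\lambda)$ and at most $x_le^{G_l}$ for $T(-\lambda)$, where
$$x_l=Ca^6\delta^{-2}(1+l/a)^{-12(n+1)}.$$
Hadamard's inequality bounds a determinant by the product of the norms of its rows. It extends to $I-T$ by taking limits of finite sections. Since $\log(1+xe^G)\le G+\log(1+x)\le G+12x^{1/12}$ for $x,G\ge0$, we get
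$$\log|F(\lambda)F(-\lambda)|\le\sum_lh_lG_l+Ca^{1/2}\delta^{-1/6}\sum_lh_l(1+l/a)^{-n-1}.$$
The last sum is $O(a^n)$. ∎

## 6. Proof of the theorem

Let $n_F(t)=\sum_{|\zeta|\le t}\operatorname{ord}_\zeta F$. Each Dirichlet eigenvalue other than $n^2/4$ corresponds to two points $\pm\zeta$. Also $\operatorname{vol}\Omega-\operatorname{vol}\Omega_0=\operatorname{vol}K-\operatorname{vol}K_0$. Weyl's law for $\Omega$ and $\Omega_0$ therefore gives
$$\sum_{|\zeta|\le t}\big(d(\zeta)-d_0(\zeta)\big)=B^{(1)}t^{n+1}+o(t^{n+1}).$$
By Proposition 3 and (4),
$$N_P(t)\le n_F(t)+\big(B^{(0)}+B^{(1)}\big)t^{n+1}+o(t^{n+1}).\tag{16}$$

Jensen's formula for the meromorphic function $F$ reads
$$\int_1^a\frac{n_F(t)}t\,dt=\frac1{2\pi}\int_{-\pi/2}^{\pi/2}\log|F(ae^{i\theta})F(-ae^{i\theta})|\,d\theta+\text{const}.$$
Since $|\sin2\theta|^{-1/6}$ is integrable, Proposition 4 yields
$$\int_1^a\frac{n_F(t)}t\,dt\le\frac a{2\pi}\sum_{l:\,k>0}h_l\,\Theta(k/a)+O(a^{n+1/2}),$$
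where
$$\Theta(y)=y\int_{-\pi/2}^{\pi/2}H_+(e^{i\theta}/y,r_1)\,d\theta .$$
The term $k=0$, if present, is $O(a)$ and is included in the error.

By (6) and dominated convergence, $\Theta$ is bounded and continuous on $(0,\infty)$ and vanishes for large $y$. Since $h_l\sim2k^{n-1}/\Gamma(n)$, convergence of Riemann sums gives
$$\lim_{a\to\infty}\frac{1}{2\pi a^{n}}\sum_{l:\,k>0}h_l\,\Theta(k/a)=\frac1{\pi\Gamma(n)}\int_0^\infty y^{n-1}\Theta(y)\,dy=\frac{B^{(2)}(r_1)}{n+1}.$$
The last equality is the substitution $x=1/y$. Combining this with (16),
$$\limsup_{a\to\infty}\frac{n+1}{a^{n+1}}\int_1^a\frac{N_P(t)}t\,dt\le B^{(0)}+B^{(1)}+B^{(2)}(r_1).$$
The left side does not depend on $r_1$. By (6) and dominated convergence, $B^{(2)}(r_1)\to B^{(2)}(r_0)$ as $r_1\downarrow r_0$. This proves the theorem. ∎

**Remark.** Smoothness of $g$ and $V$ on $K$ was used only to obtain the properties of $P_\Omega$ stated with (W). The theorem therefore also holds for bounded real potentials supported in $K$. It holds as well for the transparent obstacle of [2, §6], where the hyperbolic metric is multiplied by a positive constant on $K_0$ and $P$ is defined by its quadratic form. In that case (W) follows by Dirichlet–Neumann bracketing along $r=r_0$.
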